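# Hori–Vafa mirror symmetry beyond flops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pascaleff and Sibilla proved homological mirror symmetry between punctured surfaces and toric Calabi–Yau threefolds, with no projectivity assumption. The known extensions to higher dimensions require the toric variety to be semi-projective, or joined to a semi-projective one by wall crossings. We prove the theorem in all dimensions for a strictly larger class of toric Calabi–Yau stacks. The class includes smooth varieties that no sequence of toric wall crossings joins to a semi-projective one. For products of two simplices and for Lawrence polytopes, we obtain the theorem for every triangulation. The main step is a new case of the conjecture that crepant resolutions are derived equivalent.

## 1. Introduction

We work over $\mathbb C$. Categories are pretriangulated, idempotent complete dg categories.

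Let $P$ be a lattice polytope of dimension $n\ge2$, placed at height one in $N_{\mathbb R}$, where $N=\mathbb Z^n\oplus\mathbb Z$. All subdivisions of $P$ have their vertices in $N$.

A triangulation $\mathcal T$ of $P$ defines a smooth toric Calabi–Yau Deligne–Mumford stack $X_{\mathcal T}$. It is a crepant resolution of the affine toric variety $Y$ of the cone over $P$. It is a variety exactly when $\mathcal T$ is unimodular, and semi-projective exactly when $\mathcal T$ is regular. The height function defines $W:X_{\mathcal T}\to Y\to\mathbb A^1$.

Hori–Vafa mirror symmetry predicts
$$\mathcal W(H)_{\mathbb Z/2}\simeq MF(X_{\mathcal T},W).\tag{HV}$$
Here $H\subset(\mathbb C^*)^n$ is a general hypersurface with Newton polytope $P$, and $\mathcal W(H)_{\mathbb Z/2}$ is the 2-periodization of its wrapped Fukaya category.

### Previous results

- For $n=2$ and unimodular $\mathcal T$, (HV) is the main theorem of Pascaleff–Sibilla [PS]. They use the topological Fukaya category, which agrees with the wrapped one [HKK]. Lee [Le] proved the Floer-theoretic version.
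- In all dimensions, Gammage–Shende [GS], with Zhou's computation of the skeleton [Zh], treat regular star-shaped triangulations.
- Morimura–Sibilla–Zhou [MSZ, Theorem A] remove the star-shaped hypothesis but still assume regularity.

A bistellar flip induces an equivalence of derived categories and of matrix factorization categories [Ka, HW, BFK, HL]. Combining these results gives (HV) whenever $\mathcal T$ is joined to a regular triangulation by flips. To my knowledge, this is the extent of what was known. For $n=2$ it covers every triangulation. In higher dimensions it does not, by examples of Santos [Sa] and Liu [Li].

### New results

Consider a triangulation of a polytope $F$ and a vertex $v$ of $F$. For maximal simplices $\sigma,\sigma'$ sharing a facet, write $\sigma\prec_v\sigma'$ if $v$ lies strictly on the same side of that facet as $\sigma$. This is the in-front relation studied by Edelsbrunner [Ed].

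The triangulation is *acyclic from $v$* if $\prec_v$ has no directed cycle. It is *acyclic* if this holds for every vertex of $F$.

**Definition.** Two triangulations of $P$ are *neighbours* if they refine a common polyhedral subdivision and both are acyclic on each of its maximal cells. A triangulation is *accessible* if a finite chain of neighbours joins it to a regular triangulation.

Regular triangulations are acyclic (§6). Using the trivial subdivision, we see that **every acyclic triangulation is accessible**.

Two triangulations related by a flip are also neighbours. Indeed, they refine a common subdivision in which each cell involves at most $n+2$ points, and every triangulation of such a point set is regular [DRS]. So all previously known cases are accessible.

Fix a lattice point $o\in P$ and a regular triangulation $\mathcal T_o$ all of whose maximal simplices have $o$ as a vertex. We give $H$ the Liouville structure and grading constructed from $\mathcal T_o$ in [GS, Zh]. These do not depend on $\mathcal T$. Let $\Gamma_o$ be the one-parameter subgroup of $T=N\otimes\mathbb G_m$ defined by $o\in N$.

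**Theorem A.** For every accessible triangulation $\mathcal T$, not necessarily regular or unimodular, there is a $\mathbb Z$-graded equivalence
$$\mathcal W(H)\simeq MF^{\Gamma_o}(X_{\mathcal T},W),$$
and (HV) holds.

**Theorem B.** The conclusions of Theorem A hold for:

1. every triangulation of a lattice polygon;
2. every recursively regular triangulation, in the sense of [JR];
3. every triangulation of $\Delta^p\times\Delta^q$, and more generally of the root polytope of a connected bipartite graph;
4. every triangulation of a Lawrence polytope (defined in §7).

Case 1 recovers [PS] over $\mathbb C$. Cases 2–4 are new.

Case 3 shows that the improvement is strict. The only lattice points of $\Delta^4\times\Delta^q$ are its vertices, and all its triangulations are unimodular. Its flip graph is disconnected for large $q$ [Li, Theorem 5.1], whereas the regular triangulations lie in one component [DRS]. So we obtain (HV) for smooth varieties that no sequence of flips joins to a semi-projective one. Santos's flip-disconnected examples with $n=5$ fall under case 2, by the proof of [JR, Proposition 2.8].

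Write $\mathcal T\sim\mathcal T'$ if, for every closed subgroup $\Gamma\subset T$, there is a $\operatorname{Perf}[Y/\Gamma]$-linear equivalence
$$\operatorname{Perf}[X_{\mathcal T}/\Gamma]\simeq\operatorname{Perf}[X_{\mathcal T'}/\Gamma].$$

**Theorem C.** If $\mathcal T$ and $\mathcal T'$ are neighbours, then $\mathcal T\sim\mathcal T'$.

In particular, two toric crepant resolutions of $Y$ are derived equivalent as soon as they are *locally* projective over a common toric partial resolution.

The symplectic input to Theorem A is quoted from [GS]; the new work is on the B-side. I do not know whether every triangulation is accessible, and I do not prove (HV) for all triangulations of all polytopes.

### Method

We use a toric birational cobordism in the sense of Morelli [Mo], together with grade restriction windows [Ka, Se, HL, BFK]. A flip crosses a whole fixed component of the cobordism at once, and there may be no admissible order in which to cross these components. We instead cross *one torus orbit of the fixed locus at a time*. The intermediate spaces are Artin stacks carrying a window condition, and Zariski descent shows that each step is an equivalence.

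## 2. Quotient presentations

Fix a closed subgroup $\Gamma\subset T$. Let $A$ be a finite family of lattice points of $P$ spanning $N_{\mathbb R}$, with repetitions allowed. Let $G\subset\mathbb G_m^A$ be the preimage of $\Gamma$ under the surjection $\mathbb G_m^A\to T$.

For a simplicial complex $K$ on $A$, always containing the empty face, put
$$U_K=\{x\in\mathbb A^A:\{a:x_a=0\}\in K\},\qquad \mathcal X_K=[U_K/G].$$
The assignment $K\mapsto U_K$ preserves unions and intersections. The monomials $\prod_a x_a^{\langle m,a\rangle}$ define compatible maps $\mathcal X_K\to[Y/\Gamma]$, and $W=\prod_a x_a$.

If $K$ is a triangulation $\mathcal T$ of $P$, then $\mathcal X_K=[X_{\mathcal T}/\Gamma]$ over $[Y/\Gamma]$. This remains true when some elements of $A$ are unused. Their coordinates are invertible, and $G$ acts transitively on the torus of those coordinates. Setting them equal to $1$ recovers the usual Cox presentation.

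We write $\langle\rho\rangle$ for the complex of all subsets of $\rho$.

## 3. Windows on a simplicial complex

Let $B$ be a complex on $A$ such that the vectors in each face satisfy at most one linear relation, up to scale. Each dependent face then contains a unique circuit, that is, a unique minimal dependent subset.

For each circuit $c\in B$, fix a primitive integral relation $\sum_{a\in c}\lambda_a a=0$. Put $\lambda_a=0$ for $a\notin c$, and $c_\pm=\{a:\pm\lambda_a>0\}$. All the vectors have height one, so
$$\eta_c:=\sum_{a\in c_+}\lambda_a=-\sum_{a\in c_-}\lambda_a .$$
The relation $\lambda$ is a cocharacter of $G$. It gives $x_a$ weight $\lambda_a$, and it fixes $Z_c=\{x_a=0\text{ for all }a\in c\}$ pointwise.

For a subcomplex $K\subset B$, define a full subcategory
$$\mathcal G(K)\subset\operatorname{Perf}\mathcal X_K .$$
Its objects are those whose derived restriction to $Z_c\cap U_K$ has $\lambda$-weights in $[0,\eta_c)$, for every circuit $c\in B$.

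This is a thick subcategory. It is a $\operatorname{Perf}[Y/\Gamma]$-submodule, because each $\lambda$ maps trivially to $\Gamma$. If $K$ contains no circuit, then $\mathcal G(K)=\operatorname{Perf}\mathcal X_K$.

Call an inclusion $K\subset K'$ *neutral* if restriction $\mathcal G(K')\to\mathcal G(K)$ is an equivalence.

**Lemma 1.** If $K\cap K'\subset K'$ is neutral, then so is $K\subset K\cup K'$.

*Proof.* Perfect complexes satisfy Zariski descent, and the weight conditions are local. Hence $\mathcal G(K\cup K')$ is the homotopy fibre product $\mathcal G(K)\times_{\mathcal G(K\cap K')}\mathcal G(K')$. ∎

The next lemma is the standard window theorem for one wall [Se, HL, BFK]. We include a proof.

**Lemma 2.** Let $\rho\in B$ contain the circuit $c$, and let $L^\pm=\{\pi\subset\rho:c_\pm\not\subset\pi\}$. Then both inclusions $L^\pm\subset\langle\rho\rangle$ are neutral.

*Proof.* We treat $L^+$. The argument uses only that the window consists of $\eta=\eta_c$ consecutive integers, so replacing $\lambda$ by $-\lambda$ gives the other case.

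Write $U_{\langle\rho\rangle}=\operatorname{Spec}S$, where
$$S=R[x_a:a\in c_+],\qquad R=S_0[x_a:a\in c_-],$$
and $S_0$ has weight zero. Then $U_{L^+}$ is the complement of the zero set of $\mathfrak a=(x_a:a\in c_+)$.

*Full faithfulness.* Let $E,F\in\mathcal G(\langle\rho\rangle)$, and put $Q=(E^\vee\otimes F)\otimes^L_SR$. The weights of $Q\otimes_R^LS_0$ are at most $\eta-1$. The ring $R$ is non-positively graded with weight zero part $S_0$, and $Q$ is perfect. By the graded Nakayama lemma, the weights of $H^*(Q)$ are also at most $\eta-1$.

The only nonzero local cohomology module of $S$ along $\mathfrak a$ has an exhaustive filtration with quotients $R\,x^{-m}$, for $m\in\mathbb Z_{>0}^{c_+}$. Each $x^{-m}$ has weight at most $-\eta$. So $R\Gamma_{\mathfrak a}(E^\vee\otimes F)$ has only negative weights, and hence no $G$-invariants. This proves full faithfulness.

*Essential surjectivity.* Since $U_{L^+}$ is quasi-affine, the line bundles $\mathcal O(\chi)$ attached to characters of $G$ generate $\operatorname{Perf}\mathcal X_{L^+}$.

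The Koszul complex of $\mathfrak a$ is exact on $U_{L^+}$. Its two end terms are line bundles whose weights differ by $\eta$, and all its other terms have weights strictly between these. Twisting this complex and using induction on the weight, we see that every $\mathcal O(\chi)$ is generated by those with weight in $[0,\eta)$. These lie in the essential image, which is thick. ∎

For a dependent face $\rho$ with circuit $c$, put
$$I^\pm(\rho)=\{\pi:\rho\setminus c_\mp\subset\pi\subset\rho\},\qquad \Lambda^\pm(\rho)=\langle\rho\rangle\setminus I^\pm(\rho).$$

**Lemma 3.** The inclusions $\Lambda^\pm(\rho)\subset\langle\rho\rangle$ are neutral.

*Proof.* Write $\rho=c\sqcup\delta$ and use induction on $|\delta|$. The complement of $L^\pm$ in $\langle\rho\rangle$ is the disjoint union of the sets $I^\pm(c\cup\delta')$ for $\delta'\subset\delta$.

Starting from $L^\pm$, add these sets for $\delta'\subsetneq\delta$, in order of increasing $|\delta'|$. At each step, the complex already built meets $\langle c\cup\delta'\rangle$ in exactly $\Lambda^\pm(c\cup\delta')$. By the induction hypothesis and Lemma 1, each step is neutral. Thus $L^\pm\subset\Lambda^\pm(\rho)$ is neutral.

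By Lemma 2, $L^\pm\subset\langle\rho\rangle$ is also neutral. The claim follows by the two-out-of-three property of equivalences. ∎

**Lemma 4.** Fix a sign, and let $K\subset B$ be a subcomplex. Suppose that
$$B\setminus K=I^\pm(\rho_1)\sqcup\dots\sqcup I^\pm(\rho_s),$$
and that every face of $\rho_i$ lies in $K_i:=K\cup I^\pm(\rho_1)\cup\dots\cup I^\pm(\rho_i)$. Then $K\subset B$ is neutral.

*Proof.* Put $K_0=K$. We have $K_i=K_{i-1}\cup\langle\rho_i\rangle$ and $K_{i-1}\cap\langle\rho_i\rangle=\Lambda^\pm(\rho_i)$. Apply Lemmas 3 and 1. ∎

## 4. Pulling a vertex

Let $\mathcal T$ refine a polyhedral subdivision $\mathcal S$ of $P$, and let $v$ be a vertex of $\mathcal S$. *Pulling $v$* produces a new pair $(\mathcal S',\mathcal T')$ as follows.

- Cells not containing $v$ are kept, with their triangulations.
- Each cell $F$ containing $v$ is divided into the pyramids $v*F'$, where $F'$ runs over the faces of $F$ not containing $v$. The pyramid $v*F'$ is triangulated by $v*\mathcal T|_{F'}$.

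**Proposition 5.** If $\mathcal T|_F$ is acyclic from $v$ for every maximal cell $F$ containing $v$, then $\mathcal T\sim\mathcal T'$.

*Proof.* We identify simplices with their vertex sets.

**Step 1: the cobordism.** Let $A$ consist of the vertices of $\mathcal T$ together with a second copy $u$ of $v$. Write $u\pi$ for $\{u\}\cup\pi$.

Let $D\subset\mathcal T$ be the subcomplex of simplices lying in some cell that contains $v$. Define
$$B=\mathcal T\cup\{u\pi:\pi\in D\}.$$
Every face of $B$ becomes independent after deleting $u$, so §3 applies.

For nonempty $\pi\in\mathcal T$, let $F_\pi$ be the smallest cell of $\mathcal S$ containing $\pi$. Let $D^*\subset D$ be the set of nonempty $\pi$ with $v\in F_\pi$. Using $u$ as the apex of the new pyramids, we identify $\mathcal T'$ with the subcomplex
$$(\mathcal T\setminus D^*)\cup\{u\pi:\pi\in D\setminus D^*\}$$
of $B$. Thus
$$B\setminus\mathcal T=\{u\pi:\pi\in D\},\qquad B\setminus\mathcal T'=\{\pi,\,u\pi:\pi\in D^*\}.\tag{1}$$

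Neither $\mathcal T$ nor $\mathcal T'$ contains a circuit. It therefore suffices to prove that $\mathcal T\subset B$ and $\mathcal T'\subset B$ are neutral.

Call $\tau\in D$ *radial* if $v\in\operatorname{aff}\tau$. This is equivalent to $u\tau$ being dependent. For radial $\tau$, write $v=\sum_{a\in\tau}\mu_aa$ and put $\tau_\pm=\{a\in\tau:\pm\mu_a>0\}$. Orient the circuit of $u\tau$ so that $u$ is positive. Then $c_+=u\tau_-$ and $c_-=\tau_+$, so
$$\begin{aligned}I^+(u\tau)&=\{u\pi:\tau\setminus\tau_+\subset\pi\subset\tau\},\\ I^-(u\tau)&=\{\pi,\,u\pi:\tau\setminus\tau_-\subset\pi\subset\tau\}.\end{aligned}\tag{2}$$

**Step 2: two partitions.** For nonempty $\pi\in D$ with barycentre $x$, put
$$y^\pm=x\pm\varepsilon(v-x),\qquad 0<\varepsilon\ll1 .$$
The point $y^+$ lies in every cell containing both $\pi$ and $v$. If $\pi\in D^*$, then $x$ lies in the relative interior of $F_\pi$ and $v\in F_\pi$, so $y^-$ also lies in the relative interior of $F_\pi$.

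Let $\pi^\pm\in D$ be the simplex whose relative interior contains $y^\pm$ for all small $\varepsilon$. Here $\pi^-$ is defined only for $\pi\in D^*$. Set $\emptyset^+=\{v\}$. We claim that, for $\tau\in D$,
$$\pi^\pm=\tau\iff \tau\text{ is radial and }\tau\setminus\tau_\pm\subset\pi\subset\tau .\tag{3}$$

First let $\pi\neq\emptyset$. If $\pi^\pm=\tau$, then $x\in\tau$. Hence $\pi\subset\tau$ and $v\in\operatorname{aff}\tau$.

Conversely, let $\tau\supset\pi$ be radial. The barycentric coordinates of $y^\pm$ with respect to $\tau$ are $(1\mp\varepsilon)x_a\pm\varepsilon\mu_a$. They are all positive exactly when $\pm\mu_a>0$ for every $a\in\tau\setminus\pi$.

For the minus sign, we must also check that the right side of (3) forces $\pi\in D^*$. Choose a cell containing $\tau$ and $v$. In that cell, $x$ is a convex combination of $y^-$ and $v$ with positive coefficients. So the face $F_\pi$ contains $v$.

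Now let $\pi=\emptyset$. The equality $\tau=\tau_+$ says that $v$ lies in the relative interior of $\tau$, which means $\tau=\{v\}$. The equality $\tau=\tau_-$ is impossible, since $\sum\mu_a=1$. This proves (3).

Combining (1), (2) and (3) gives
$$B\setminus\mathcal T=\bigsqcup_{\tau\text{ radial}}I^+(u\tau),\qquad B\setminus\mathcal T'=\bigsqcup_{\tau\text{ radial}}I^-(u\tau).$$

**Step 3: ordering the pieces.** By hypothesis, we can assign integers $\nu(\sigma)$ to the $n$-simplices of $D$ so that $\nu(\sigma)<\nu(\sigma')$ whenever $\sigma\prec_v\sigma'$ within one maximal cell. Along a generic ray from $v$ inside a maximal cell, $\nu$ then increases strictly from each simplex to the next.

For $\tau\in D$, put
$$\nu^\pm(\tau)=\min\{\pm\nu(\sigma):\sigma\in D\text{ is an }n\text{-simplex containing }\tau\}.$$
For each sign, order the radial simplices lexicographically by $(\nu^\pm(\tau),\dim\tau)$, breaking ties arbitrarily. By Lemma 4, it remains to prove the following.

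> **Claim.** Let $\tau$ be radial and $\pi\subset\tau$. If $\tau'=\pi^\pm$ is defined and differs from $\tau$, then $\tau'$ precedes $\tau$.

Choose $\sigma\supset\tau$ attaining $\nu^\pm(\tau)$, and let $F$ be the maximal cell containing $\sigma$. Then $v\in F$.

Suppose first that $\pi=\emptyset$, so that the sign is $+$ and $\tau'=\{v\}$. The segment from $v$ to a generic point of $\sigma$ begins in an $n$-simplex containing $v$. Hence $\nu^+(\tau')\le\nu^+(\tau)$. Moreover $\dim\tau'<\dim\tau$, because $\{v\}$ is the only radial vertex. So $\tau'$ precedes $\tau$.

Now let $\pi\ne\emptyset$. Take $x$ and $y=y^\pm$ as in Step 2, and fix $\varepsilon$. Choose a generic interior point $x'$ of $\sigma$ very close to $x$, and put
$$y'=x'\pm\varepsilon(v-x')=y+(1\mp\varepsilon)(x'-x).$$

We have $y'\in F$. For the plus sign, this follows from convexity. For the minus sign, $x$ and $y$ lie in the relative interior of the same face $F_\pi$ of $F$. So $F$ has the same tangent cone at both points, and $y'\in F$ once $x'$ is close enough to $x$.

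By genericity, $y'$ is interior to an $n$-simplex $\sigma'\subset F$. Since $y'$ is close to $y$, this simplex contains $y$, and hence contains $\tau'$. There are two cases.

- Suppose $\sigma'\ne\sigma$. The points $x'$ and $y'$ lie on one generic ray from $v$, with $y'$ nearer to $v$ for the plus sign and farther for the minus sign. Hence $\pm\nu(\sigma')<\pm\nu(\sigma)$, and so $\nu^\pm(\tau')<\nu^\pm(\tau)$.
- Suppose $\sigma'=\sigma$. Both $x$ and $v$ lie in $\operatorname{aff}\tau$, so $y\in\sigma\cap\operatorname{aff}\tau=\tau$. Thus $\tau'\subsetneq\tau$. It follows that $\nu^\pm(\tau')\le\nu^\pm(\tau)$ and $\dim\tau'<\dim\tau$.

This proves the claim. We obtain $\operatorname{Perf}[Y/\Gamma]$-linear equivalences
$$\operatorname{Perf}[X_{\mathcal T}/\Gamma]\xleftarrow{\ \sim\ }\mathcal G(B)\xrightarrow{\ \sim\ }\operatorname{Perf}[X_{\mathcal T'}/\Gamma].\qquad∎$$

## 5. Proofs of Theorems C and A

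**Lemma 6.** If a triangulation of $F$ is acyclic from $v$, then so is its restriction to any face $F'$ containing $v$.

*Proof.* By induction, we may assume that $F'$ is a facet. Each maximal simplex $\tau$ of $F'$ lies in a unique maximal simplex $\hat\tau$ of $F$, and $\tau\mapsto\hat\tau$ is injective.

If $\tau\prec_v\tau'$, some ray from $v$ meets the relative interior of $\tau$ and then that of $\tau'$. Tilt this ray slightly and generically into $F$. It now meets the interior of $\hat\tau$ and then that of $\hat\tau'$, so there is a directed path from $\hat\tau$ to $\hat\tau'$. A cycle in $F'$ would therefore give a cycle in $F$. ∎

*Proof of Theorem C.* Let $\mathcal T$ refine $\mathcal S$ and be acyclic on its maximal cells. By Lemma 6, it is acyclic on all cells. Pull the vertices $v_1,\dots,v_r$ of $\mathcal S$ in turn, obtaining pairs $(\mathcal S_j,\mathcal T_j)$.

By induction on $j$, every cell of $\mathcal S_j$ is a join $\delta*F$, triangulated by $\delta*\mathcal T|_F$. Here $\delta$ is a simplex on some of $v_1,\dots,v_j$, and $F$ is a cell of $\mathcal S$ containing none of $v_1,\dots,v_j$. Either factor may be empty.

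If such a cell contains $v_{j+1}$, then $v_{j+1}$ is a vertex of $F$. The relation $\prec_{v_{j+1}}$ on $\delta*\mathcal T|_F$ is the same as on $\mathcal T|_F$, so it has no cycle. Proposition 5 gives $\mathcal T_j\sim\mathcal T_{j+1}$.

At the end, every $F$ is empty. So $\mathcal T_r=\mathcal S_r$, which depends only on $\mathcal S$ and the order of its vertices. Two neighbours refining $\mathcal S$ are thus both equivalent to $\mathcal S_r$. ∎

Put $\mathcal X=[X_{\mathcal T}/\Gamma]$ and $\mathcal X_0=\{W=0\}\subset\mathcal X$. By Orlov's theorem and its equivariant form [Or, Hi], $MF^\Gamma(X_{\mathcal T},W)$ is the idempotent completion of $\operatorname{Coh}\mathcal X_0/\operatorname{Perf}\mathcal X_0$. Here $\operatorname{Coh}$ denotes the bounded derived category.

**Lemma 7.** If $\mathcal T\sim\mathcal T'$, then $MF^\Gamma(X_{\mathcal T},W)\simeq MF^\Gamma(X_{\mathcal T'},W)$.

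*Proof.* The stacks $\mathcal X$ and $\mathcal X_0$ are quotients of quasi-affine schemes by affine groups in characteristic zero. So $\operatorname{QCoh}=\operatorname{Ind}\operatorname{Perf}$ for both [BFN].

Let $\mathcal O_0\in\operatorname{Perf}[\mathbb A^1/\Gamma]$ be the structure sheaf of the origin. Since $W$ is flat, $\operatorname{QCoh}\mathcal X_0$ is the category of $\mathcal O_0$-modules in $\operatorname{QCoh}\mathcal X$. Its compact objects form $\operatorname{Perf}\mathcal X_0$. Since $\mathcal X$ is smooth, $\operatorname{Coh}\mathcal X_0$ consists of the modules whose underlying object is compact in $\operatorname{QCoh}\mathcal X$.

Both subcategories are therefore determined by $\operatorname{Perf}\mathcal X$ as a $\operatorname{Perf}[\mathbb A^1/\Gamma]$-module. ∎

**Proposition 8.** If $\mathcal T\sim\mathcal R$ for some regular triangulation $\mathcal R$, then the conclusions of Theorem A hold for $\mathcal T$.

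*Proof.* Any two regular triangulations are neighbours, so Theorem C gives $\mathcal T\sim\mathcal T_o$.

Take $o$ as the origin of $\mathbb Z^n$. The simplices of $\mathcal T_o$ define a stacky fan in $\mathbb Z^n$. Let $Z$ be its toric stack and $\partial Z$ the toric boundary. We use two published results.

- Gammage–Shende [GS, Theorem 1.0.1], together with [Zh], prove that $\mathcal W(H)\simeq\operatorname{Coh}(\partial Z)$.
- Let $s$ be a nonzero section of a line bundle $L$ on the quotient stack of a smooth quasi-projective variety by a reductive group. Then $\operatorname{Coh}\{s=0\}\simeq MF^{\mathbb G_m}(\operatorname{Tot}L^{-1},s)$, where $\mathbb G_m$ scales the fibres and $s$ is viewed as a fibrewise linear function. This is due to Isik [Is], and to Hirano [Hi] in the equivariant case.

In the presentation of §2, $X_{\mathcal T_o}=\operatorname{Tot}\mathcal O_Z(-\partial Z)$, with fibre coordinate $x_o$. The group $\Gamma_o$ scales $x_o$, and $W=x_o\prod_{a\ne o}x_a$. Together with Lemma 7, this gives
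$$\mathcal W(H)\simeq\operatorname{Coh}(\partial Z)\simeq MF^{\Gamma_o}(X_{\mathcal T_o},W)\simeq MF^{\Gamma_o}(X_{\mathcal T},W).$$

It remains to 2-periodize. The function $W$ has $\Gamma_o$-weight one, so twisting by the basic character of $\Gamma_o$ is the shift $[2]$. For equivariant objects $E$ and $F$, it follows that
$$\operatorname{Hom}_{MF}(E,F)=\bigoplus_{j\in\mathbb Z}\operatorname{Hom}_{MF^{\Gamma_o}}(E,F[2j]).$$
So the 2-periodization of $MF^{\Gamma_o}$ embeds fully faithfully in $MF$.

By dévissage, $\operatorname{Coh}(W^{-1}(0))$ is generated by the restrictions of the line bundles $\mathcal O(\chi)$ to the smooth divisors $\{x_a=0\}$. These sheaves admit $\Gamma_o$-equivariant structures. Hence the embedding is an equivalence, and (HV) follows. ∎

Theorem A follows from Theorem C and Proposition 8.

## 6. Acyclic triangulations

We prove cases 1–3 of Theorem B by showing that the triangulations in question are acyclic.

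**Regular and recursively regular triangulations.** The regular case is Edelsbrunner's theorem [Ed]. Let $\phi$ be a convex function inducing the triangulation, and let $\phi_\sigma$ be the affine function agreeing with it on $\sigma$. Then $\sigma\prec_v\sigma'$ implies $\phi_\sigma(v)>\phi_{\sigma'}(v)$, so there is no cycle.

A subdivision is recursively regular if it is regular, or if it refines a regular subdivision and is recursively regular on each cell. Such subdivisions are acyclic from every point [JR]. Indeed, the same inequality confines a cycle to one cell of the regular subdivision, and one concludes by induction. This proves case 2.

**Polygons.** This is a version of the planar depth-order theorem of Guibas and Yao [GY]. The rays from the vertex $v$ into $P$ are linearly ordered, and those meeting the interior of a triangle $\sigma$ form an open interval $J_\sigma$.

For distinct triangles, write $\sigma\to\sigma'$ if some ray meets the interior of $\sigma$ and later that of $\sigma'$. This relation contains $\prec_v$. It has no 2-cycle, because any two triangles are separated by a line.

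Suppose there is a cycle, and take a shortest one. Choose $\sigma$ in it for which the right endpoint of $J_\sigma$ is leftmost. The intervals of its predecessor and its successor both meet $J_\sigma$ and extend at least as far to the right. So one ray meets all three triangles, necessarily in the order predecessor, $\sigma$, successor. Omitting $\sigma$ gives a shorter cycle, a contradiction. This proves case 1.

**Root polytopes.** Take a connected bipartite graph with left vertices $i$ and right vertices $j$. Its root polytope is the convex hull of the vectors $e_i+f_j$ over all edges $ij$. The complete bipartite graph gives $\Delta^p\times\Delta^q$. The lattice points of the polytope correspond to edges, and full-dimensional lattice simplices correspond to spanning trees [DRS, §6.2].

The following argument resembles the anti-cycling argument for the network simplex method [Cu].

Let $v=e_{i_0}+f_{j_0}$, and consider a step $\sigma\prec_v\sigma'$. The common facet is a spanning forest with two components, $I\ni i_0$ and $J$. Define a linear function $\ell$ by setting $\ell(e_i)=1$ for $i\in I$, $\ell(f_j)=-1$ for $j\in I$, and $\ell=0$ on the basis vectors indexed by $J$.

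The function $\ell$ defines the hyperplane of the facet. We have $\ell(v)\in\{0,1\}$, and $v$ is not on that hyperplane, so $\ell(v)=1$. Therefore $\ell=1$ on the edge deleted from $\sigma$, and $\ell=-1$ on the edge added to form $\sigma'$. In particular:

> No edge is added at a left vertex of $I$, and no edge is deleted at a right vertex of $I$.

Suppose there is a directed cycle. Call a vertex of the graph *anchored* if it lies in $I$ at every step of the cycle. The vertex $i_0$ is anchored.

At an anchored vertex, the set of incident tree edges changes monotonically around the cycle, so it is constant. These edges belong to the forest of every step, so their other endpoints are anchored too. Since the trees are connected, every vertex is anchored. This contradicts $J\neq\emptyset$, and proves case 3.

## 7. Lawrence polytopes

Case 4 uses a separate argument, which needs no acyclicity.

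Let $b_1,\dots,b_r$ be primitive vectors generating $\mathbb Z^d$. Their *Lawrence polytope* is the convex hull of
$$A=\{(0,e_i),(b_i,e_i):1\le i\le r\}\subset N=\mathbb Z^d\oplus\mathbb Z^r .$$
The height is the sum of the last $r$ coordinates. The set $A$ consists of all the lattice points of this polytope, and it generates $N$.

Let $G_1=\ker(\mathbb G_m^A\to T)$. This is a torus, and its weights $\chi_a$ on $\mathbb A^A$ occur in opposite pairs. Choose a translate $\nabla$ of the zonotope $\sum_a[-\frac14,\frac14]\chi_a$ with no character on its boundary.

We use the magic window theorem of Halpern-Leistner and Sam [HLS], which builds on [ŠV]. In this setting it says the following. *For every regular triangulation $\mathcal R$, the line bundles $\mathcal O(\chi)$ with $\chi\in\nabla$ generate $\operatorname{Perf}X_{\mathcal R}$.*

Let $\mathcal M\subset\operatorname{Perf}[\mathbb A^A/G]$ be the thick subcategory generated by the $\mathcal O(\chi)$ with $\chi|_{G_1}\in\nabla$. It is a $\operatorname{Perf}[Y/\Gamma]$-submodule.

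**Proposition 9.** For every triangulation $\mathcal T$, restriction $\mathcal M\to\operatorname{Perf}[X_{\mathcal T}/\Gamma]$ is an equivalence.

*Proof. Full faithfulness.* For $\ell\in\mathbb Z^A$, the degree $\ell$ part of $H^i(U_{\mathcal T},\mathcal O)$ is $\widetilde H^{i-1}(\mathcal T_\ell)$. Here $\mathcal T_\ell$ is the full subcomplex on the vertices with $\ell_a<0$ [CLS, §9.1].

The degrees $\ell$ that contribute to morphisms between generators of $\mathcal M$ map to differences of two interior points of $\nabla$. For such an $\ell$, there is a real linear function $m$ on $N_{\mathbb R}$ with $|\ell_a-m(a)|<\frac12$ for all $a$. Thus $\ell_a<0$ exactly when $m(a)<-\frac12$. It follows that $\mathcal T_\ell$ is a deformation retract of the convex set $P\cap\{m<-\frac12\}$.

This set is empty if all $\ell_a\ge0$, and contractible otherwise. In both cases, the cohomology of $U_{\mathcal T}$ in degree $\ell$ agrees with that of $\mathbb A^A$.

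*Generation.* An equivariant complex that is right orthogonal to all the generators remains so after forgetting the $\Gamma$-action. We may therefore assume $\Gamma=1$.

Let $\iota:\operatorname{Ind}\mathcal M\to\operatorname{QCoh}[\mathbb A^A/G_1]$ be the inclusion, with right adjoint $\iota^R$. For a maximal simplex $\sigma'$, let $j_{\sigma'}:\mathcal X_{\langle\sigma'\rangle}\to[\mathbb A^A/G_1]$ be the open immersion. By the Čech resolution, the restrictions of the objects $j_{\sigma'*}E$ generate $\operatorname{QCoh}X_{\mathcal T}$. So it suffices to show that the counit
$$\iota\iota^Rj_{\sigma'*}E\longrightarrow j_{\sigma'*}E$$
is an isomorphism on $\mathcal X_{\langle\sigma\rangle}$, for all maximal $\sigma,\sigma'\in\mathcal T$ and all $E$.

This statement involves only the pair $(\sigma,\sigma')$. It holds whenever both simplices belong to one regular triangulation $\mathcal R$. Indeed, $\operatorname{Ind}\mathcal M\to\operatorname{QCoh}X_{\mathcal R}$ is an equivalence, and on $X_{\mathcal R}$ the displayed map is its counit.

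To find such an $\mathcal R$, choose an affine function $h$ that is nonpositive on $\sigma$, nonnegative on $\sigma'$, and vanishes on each of them exactly along $\sigma\cap\sigma'$. Give the vertices of $\sigma$ and $\sigma'$ the heights $\max(0,h)$. Give all other points of $A$ the heights $\max(0,h)+1$. Both simplices are then lower faces, and they remain so after a small generic perturbation of the heights. ∎

Thus any two triangulations of a Lawrence polytope satisfy $\mathcal T\sim\mathcal T'$. Proposition 8 gives case 4, which completes the proof of Theorem B.
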